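\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\sgn}{sgn}
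\DeclareMathOperator{\st}{st}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Kazhdan--Lusztig Immanants of Hamel--Goulden Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An outside decomposition of a skew shape into ribbons has a Hamel--Goulden matrix, whose determinant is the skew Schur function. We prove that all Kazhdan--Lusztig immanants of this matrix are Schur positive if and only if ribbons sharing an edge are listed consecutively. In that case, each nonzero one equals a single Kazhdan--Lusztig immanant of a generalized Jacobi--Trudi matrix. Our results settle two conjectures of Nguyen--Pylyavskyy on ribbon decomposition matrices. They also show that the irreducible character immanants of Giambelli matrices are Schur positive.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of canonical bases, begun by Lusztig in \cite{Lus90}, equips the ring $\CC[x_{ij}]$ of polynomial functions on matrices with a \textit{dual canonical basis}. By work of Du \cite{Du92} and Skandera \cite{Ska08}, this basis consists of the nonzero \textit{Kazhdan--Lusztig immanants} of the submatrices of $(x_{ij})$, where rows and columns may be repeated. Minors are the simplest examples. The \textit{Temperley--Lieb immanants} are the Kazhdan--Lusztig immanants indexed by $321$-avoiding permutations \cite{RS06}.

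A theorem of Haiman \cite{Hai93}, in the form given by Rhoades--Skandera \cite{RS06}, says that all these polynomials take Schur positive values on Jacobi--Trudi matrices. The Jacobi--Trudi matrix comes from cutting a skew shape into rows. Hamel--Goulden \cite{HG95} found a determinantal formula for every \textit{outside decomposition} of the shape into ribbons, and one would like to know for which of their matrices Haiman's theorem survives.

The closest earlier work is by Nguyen--Pylyavskyy \cite{NP26}. They single out the \textit{ribbon decomposition matrices}, a class of Hamel--Goulden matrices containing the Jacobi--Trudi, dual Jacobi--Trudi, Giambelli and Lascoux--Pragacz matrices. Their main theorem \cite[Theorem 1.1]{NP26} is that Temperley--Lieb immanants are Schur positive on this class; they report that Foley, Morales and Soskin found this independently. They conjecture the same for all Kazhdan--Lusztig immanants, and they exhibit a Hamel--Goulden matrix outside the class for which positivity fails. We determine exactly when it holds. Call two ribbons of a decomposition \textit{adjacent} if a box of one shares an edge with a box of the other.

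\begin{thm}\label{thm:main}
Let $A$ be the Hamel--Goulden matrix of an outside decomposition $(\theta_1,\ldots,\theta_n)$ of a skew shape. The following are equivalent.
\begin{enumerate}
\item All Kazhdan--Lusztig immanants of $A$ are Schur positive.
\item All Kazhdan--Lusztig immanants of $A$ are monomial positive.
\item If $\theta_i$ and $\theta_j$ are adjacent, then $|i-j|=1$.
\end{enumerate}
When these conditions hold, $\Imm_v(A)\neq0$ if and only if $A_{1,v(1)}\cdots A_{n,v(n)}\neq0$, and each nonzero $\Imm_v(A)$ equals a single Kazhdan--Lusztig immanant of a generalized Jacobi--Trudi matrix.
\end{thm}

Ribbon decomposition matrices satisfy (3), so we obtain \cite[Conjecture 1.2]{NP26}.

\begin{cor}\label{cor:conj}
Every Kazhdan--Lusztig immanant of a ribbon decomposition matrix is Schur positive.
\end{cor}

The class in Theorem \ref{thm:main} is strictly larger than the class of ribbon decomposition matrices (see Example \ref{ex:zigzag}). For connected shapes, the smaller class is characterized by a stronger positivity property.

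\begin{thm}\label{thm:connected}
Let $A$ be the Hamel--Goulden matrix of an outside decomposition of a connected skew shape. The following are equivalent.
\begin{enumerate}
\item Every element of the dual canonical basis of $\CC[x_{ij}]$ is Schur positive on $A$.
\item All $2\times2$ minors of $A$ are Schur positive.
\item Up to reversing the list of ribbons, $A$ is a ribbon decomposition matrix.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:more}
Let $A$ be an $n\times n$ ribbon decomposition matrix.
\begin{enumerate}
\item For every $k$, every product of $k$ complementary minors of $A$ is Schur positive.
\item For every irreducible character $\chi$ of $S_n$, the immanant $\sum_w\chi(w)A_{1,w(1)}\cdots A_{n,w(n)}$ is Schur positive. The same holds for all matrices satisfying the conditions of Theorem \ref{thm:main}.
\end{enumerate}
\end{cor}

Part (1) was conjectured in \cite[Remark 2.7]{NP26}, where the case $k=2$ is proved. For Giambelli matrices, part (2) is recorded as an open conjecture by Zhang \cite{Zha26}, who credits Li with the weaker monomial positivity.

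The idea of the proof is that each infinite ribbon determines a dual PBW basis of a quantum group of type A, and that the entries of $A$ are specializations of its root vectors. We show that under condition (3) of Theorem \ref{thm:main}, the nonzero Kazhdan--Lusztig immanants of $A$ are specializations of the corresponding dual canonical basis. By Lusztig's theorem, this basis does not depend on the ribbon. We may therefore replace the ribbon by a row and apply Haiman's theorem.

\begin{remark}
Several ingredients have precedents. When the ribbon is a row, the description of the dual canonical basis by Kazhdan--Lusztig polynomials is known; see \cite{Zel85,Bru06}. Ribbons appear as dual root vectors, in the form of cuspidal modules, in \cite{Mut14,ADM20}. The polygon in Section \ref{sec:shuffle} is adapted from the model for type A quivers in \cite{BGMS23}. The factorization in Section \ref{sec:words} is a $q$-analogue, for arbitrary ribbons, of the Goulden--Jackson factorization \cite{GJ92} used by Haiman, and its exponents are modeled on Deodhar's defects \cite{Deo90}.
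\end{remark}

\section{Outside decompositions}

\subsection{Ribbons and segments}

Diagrams are drawn in English notation, and the box $(i,j)$ has \textit{content} $j-i$. Connected always means connected through edges. We count $0$ as Schur positive and as monomial positive. We write $\one(P)$ for $1$ if the statement $P$ holds and for $0$ otherwise.

An \textit{infinite ribbon} $R$ is a sequence of boxes $(r_c)_{c\in\ZZ}$ in which $r_c$ has content $c$ and lies immediately to the right of $r_{c-1}$ or immediately above it. Put $\epsilon_c=1$ in the first case and $\epsilon_c=-1$ in the second. We write $R_0$ for a row, so that all its signs are $1$.

A \textit{segment} is a set $[a,b)=\{a,\ldots,b-1\}$ with $a\le b$. An empty segment $[a,a)$ remembers its endpoints. Two segments $[a,b)$ and $[a',b')$ \textit{meet} if $\max(a,a')\le\min(b,b')$. Let $s_{[a,b)_R}$ be the skew Schur function of the ribbon $\{r_a,\ldots,r_{b-1}\}$. It is $1$ for $a=b$, and we set it to $0$ for $a>b$. Comparing the entries of two tableaux in the boxes $r_{c-1}$ and $r_c$ gives the familiar rule
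\begin{equation}\label{eq:product}
s_{[a,c)_R}\,s_{[c,b)_R}=s_{[a,b)_R}+s_{[a,b)_{R'}}\qquad(a<c<b),
\end{equation}
where $R'$ is obtained from $R$ by changing the sign $\epsilon_c$.

For $\ba,\bb\in\ZZ^n$, define
\[ A_R(\ba,\bb)=\big(s_{[a_j,b_i)_R}\big)_{i,j=1}^n. \]
A \textit{generalized Jacobi--Trudi matrix} is a matrix $A_{R_0}(\ba,\bb)=(h_{b_i-a_j})$ with $\ba$ and $\bb$ weakly decreasing. For a matrix $X$ and $w\in S_n$, write $X_w=X_{1,w(1)}\cdots X_{n,w(n)}$. We call $w$ \textit{admissible} for $(\ba,\bb)$ if $a_{w(i)}\le b_i$ for all $i$, that is, if $A_R(\ba,\bb)_w\ne0$.

The ribbon defines two total orders on $\ZZ$. The order $<_1$ lists the integers with $\epsilon_c=1$ decreasingly, followed by those with $\epsilon_c=-1$ increasingly. The order $<_2$ lists the integers with $\epsilon_c=-1$ increasingly, followed by those with $\epsilon_c=1$ decreasingly. Equivalently, for $c<c'$,
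\begin{equation}\label{eq:orders}
c<_1c'\iff\epsilon_{c'}=-1,\qquad\qquad c<_2c'\iff\epsilon_c=-1.
\end{equation}
We will compare left endpoints using $<_1$ and right endpoints using $<_2$.

\subsection{Hamel--Goulden matrices}

The translates $R+(k,k)$, for $k\in\ZZ$, partition the plane. We say that the boxes of $R+(k,k)$ have \textit{level} $k$.

\begin{definition}\label{def:HG}
Let $\lambda/\mu$ be a skew shape. An \textit{outside decomposition} of $\lambda/\mu$ along $R$ is a list $(\theta_1,\ldots,\theta_n)$, in any order, of the connected components of the intersections of $\lambda/\mu$ with the translates of $R$. Let $\lev(i)$ be the level of $\theta_i$, and let $[a_i,b_i)$ be its set of contents. The \textit{Hamel--Goulden matrix} of the decomposition is $A_R(\ba,\bb)$. It is a \textit{ribbon decomposition matrix} if $\lev(1)<\cdots<\lev(n)$.
\end{definition}

For connected shapes, Chen--Yan--Yang \cite[Section 2]{CYY05} showed that this description gives precisely the decompositions and matrices of \cite{HG95}. The last condition says that each translate of $R$ contains at most one ribbon and that the ribbons are listed from northwest to southeast. This is the matrix $A_{\lambda/\mu,R}$ of \cite[Definition 2.2]{NP26}.

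\begin{example}\label{ex:square}
Let $\lambda/\mu=(4,4)/(2,2)$, with $\epsilon_2=-1$ and $\epsilon_3=1$. The square splits into a hook and a single box. We have $\ba=(1,2)$ and $\bb=(4,3)$, and we get the Giambelli matrix
\[ \begin{pmatrix}s_{21}&s_2\\ s_{11}&s_1\end{pmatrix}. \]
\end{example}

\begin{example}\label{ex:zigzag}
Let $\lambda/\mu=(4,3)/(2,2)$, with $\epsilon_2=1$ and $\epsilon_3=-1$. The ribbons are the three boxes. Listing them by content gives $\ba=(1,2,3)$, $\bb=(2,3,4)$ and
\[ A=\begin{pmatrix}s_1&1&0\\ s_2&s_1&1\\ s_{21}&s_{11}&s_1\end{pmatrix}. \]
Condition (3) of Theorem \ref{thm:main} holds. However, $\theta_1$ and $\theta_3$ have the same level, so $A$ is not a ribbon decomposition matrix. Its nonzero Kazhdan--Lusztig immanants are
\[ \Imm_{123}=s_{21},\qquad\Imm_{213}=s_3,\qquad\Imm_{132}=s_{111},\qquad\Imm_{231}=s_{21}, \]
while its lower left $2\times2$ minor is $-s_{22}$.
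\end{example}

For any $\ba,\bb\in\ZZ^n$ and $c\in\ZZ$, put
\[ J_c=\{i\mid a_i\le c\le b_i\},\qquad K_c=J_c\cap J_{c+1}=\{i\mid a_i\le c<b_i\}. \]

\begin{lemma}\label{lem:geometry}
Every outside decomposition has the following properties.
\begin{enumerate}
\item The levels $\lev(i)$, for $i\in J_c$, are distinct and form an interval of $\ZZ$. The ribbons $\theta_i$ and $\theta_j$ are adjacent if and only if $i,j$ lie in a common $J_c$ and $|\lev(i)-\lev(j)|=1$.
\item Suppose $\epsilon_c=1$. If $a_i=c$, then $i$ has the lowest level in $J_c$, and if $b_i=c$, then $i$ has the highest level in $J_c$. For $\epsilon_c=-1$, lowest and highest are exchanged. In particular, the $a_i$ are distinct, and so are the $b_i$.
\item If $i,j$ lie in a common $J_c$ and $\lev(i)<\lev(j)$, then $a_i<_1a_j$ and $b_i<_2b_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boxes of contents $c-1$ and $c$ form a chain in the coordinatewise order on $\ZZ^2$, and two of them share an edge exactly when they are consecutive. The chain passes through the levels in increasing order, with two boxes on each level. The box of content $c-1$ comes first on its level if $\epsilon_c=1$, and second otherwise. A skew shape is convex for the coordinatewise order, so it intersects the chain in an interval. The set $J_c$ indexes the ribbons having a box in this interval, and (1) follows. If $a_i=c$ or $b_i=c$, then the interval contains only one box of level $\lev(i)$, of content $c$ or $c-1$ respectively. This box is an end of the interval, which gives (2).

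For (3), both indices lie in $J_{\max(a_i,a_j)}$. If $a_i<a_j$, then $j$ is not lowest there, so $\epsilon_{a_j}=-1$. If $a_i>a_j$, then $i$ is not highest there, so $\epsilon_{a_i}=1$. Either way $a_i<_1a_j$ by \eqref{eq:orders}. The same argument at $\min(b_i,b_j)$ gives $b_i<_2b_j$.
\end{proof}

\subsection{Aligned pairs}

We need one setting that covers both the matrices of Theorem \ref{thm:main} and matrices with repeated rows and columns.

\begin{definition}\label{def:aligned}
Let $\ba,\bb\in\ZZ^n$ satisfy $a_i\le b_i$ for all $i$. The pair $(\ba,\bb)$ is \textit{sorted} if $a_1\le_1\cdots\le_1a_n$ and $b_1\le_2\cdots\le_2b_n$. It is \textit{aligned} if there are signs $\eta_c=\pm1$ such that for all $c\in\ZZ$:
\begin{itemize}
\item[(A1)] $J_c$ is an interval of $[n]$, possibly empty;
\item[(A2)] if $\eta_c\epsilon_c=1$, then the indices with $a_i=c$ come first in $J_c$ and those with $b_i=c$ come last; if $\eta_c\epsilon_c=-1$, then first and last are exchanged;
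\item[(A3)] $\eta_c=\eta_{c+1}$ whenever $|K_c|\ge2$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:HG-aligned}
If an outside decomposition satisfies condition (3) of Theorem \ref{thm:main}, then its pair $(\ba,\bb)$ is aligned.
\end{lemma}

\begin{proof}
List $J_c$ by increasing level. By Lemma \ref{lem:geometry}(1), successive ribbons in the list are adjacent, so successive indices differ by $\pm1$. The indices are distinct, so all these differences are equal. Let $\eta_c$ be their common value, or $1$ if $|J_c|\le1$. This gives (A1), and Lemma \ref{lem:geometry}(2) gives (A2). For distinct $i,j\in K_c$, both $\eta_c$ and $\eta_{c+1}$ equal $(i-j)/(\lev(i)-\lev(j))$, which gives (A3).
\end{proof}

A \textit{generalized submatrix} of $X$ is a matrix $(X_{i_k,j_l})_{k,l=1}^m$ with $i_1\le\cdots\le i_m$ and $j_1\le\cdots\le j_m$.

\begin{lemma}\label{lem:sorted}
A sorted pair $(\ba,\bb)$ is aligned, with all $\eta_c=1$. Every generalized submatrix $Y$ of $A_R(\ba,\bb)$ either is the matrix of a sorted pair or has $Y_w=0$ for all $w$.
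\end{lemma}

\begin{proof}
The integers $\le c$ form an interval for $<_1$, in which $c$ is first if $\epsilon_c=1$ and last otherwise. The integers $\ge c$ form an interval for $<_2$, in which $c$ is last if $\epsilon_c=1$ and first otherwise. Hence $\{i\mid a_i\le c\}$ and $\{i\mid b_i\ge c\}$ are intervals of $[n]$, and the first claim follows.

Suppose $a_j>b_i$ with $i<j$, and let $i'\le i$ and $j'\ge j$. The interval $\{k\mid b_k\ge a_j\}$ contains $j$ but not $i$, so it does not contain $i'$. Then the interval $\{k\mid a_k\le b_{i'}\}$ contains $i'$ but not $j$, so it does not contain $j'$. Thus all entries weakly northeast of a zero above the diagonal vanish. Symmetrically, all entries weakly southwest of a zero below the diagonal vanish.

Let $Y$ have size $m$. If its diagonal entries are nonzero, it is the matrix of a sorted pair. If $Y_{k,k}=0$, then $Y$ has a zero block of size $k\times(m-k+1)$ or $(m-k+1)\times k$, and every $Y_w$ has a factor from this block.
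\end{proof}

\section{Kazhdan--Lusztig immanants and quantum shuffles}

\subsection{Kazhdan--Lusztig immanants}

Let $\mathcal H$ be the Hecke algebra of $S_n$ over $\QQ(q)$. It has a basis $\{H_w\}$, where $H_wH_s=H_{ws}$ if $s$ is a simple transposition with $ws>w$, and $H_s^2=1+(q^{-1}-q)H_s$. The \textit{bar involution} is the ring automorphism with $\overline q=q^{-1}$ and $\overline{H_s}=H_s^{-1}$. The Kazhdan--Lusztig basis \cite{KL79} consists of the bar-invariant elements
\[ C_v=\sum_{w\le v}q^{\ell(v)-\ell(w)}P_{w,v}(q^{-2})H_w\ \in\ H_v+\sum_{w<v}q\ZZ[q]H_w. \]
Here $\le$ is the Bruhat order, and $P_{w,v}=0$ unless $w\le v$. The \textit{Kazhdan--Lusztig immanants} \cite{RS06} of an $n\times n$ matrix $X$ are
\[ \Imm_v(X)=\sum_{w\ge v}(-1)^{\ell(w)-\ell(v)}P_{w_0w,w_0v}(1)\,X_w, \]
where $w_0$ is the longest permutation. Write $H_w=\sum_vg_{v,w}(q)C_v$, so that $g_{v,w}\in\delta_{v,w}+q\ZZ[q]$. The inversion formula \cite[Theorem 3.1]{KL79} gives
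\begin{equation}\label{eq:inversion}
\Imm_v(X)=\sum_wg_{v,w}(1)X_w,\qquad X_w=\sum_vP_{w,v}(1)\Imm_v(X).
\end{equation}
We will use the following known positivity results.

\begin{thm}[{\cite[Theorem 1.5]{Hai93}, \cite[Proposition 3]{RS06}}]\label{thm:haiman}
Kazhdan--Lusztig immanants of generalized Jacobi--Trudi matrices are Schur positive.
\end{thm}

\begin{thm}[{\cite[Lemma 1.1]{Hai93}}]\label{thm:char}
For every irreducible character $\chi$ of $S_n$ and every $v\in S_n$, we have $\sum_wP_{w,v}(1)\chi(w)\ge0$.
\end{thm}

\begin{thm}[{\cite{Irv88,BM01}}]\label{thm:monotone}
If $u\le w$, then $P_{u,v}(1)\ge P_{w,v}(1)\ge0$ for all $v$.
\end{thm}

\subsection{Quantum shuffles}\label{sec:shuffle}

Fix an integer $\rho$ so large that all endpoints under consideration lie in $[-\rho,\rho]$. The \textit{letters} are the integers in $[-\rho,\rho)$. For letters $c,c'$, let $c\cdot c'$ be $2$ if $c=c'$, $-1$ if $|c-c'|=1$, and $0$ otherwise. Extend this pairing additively to words and segments. The nonempty segments are then the positive roots of type $A_{2\rho}$, and
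\begin{equation}\label{eq:form}
[a,b)\cdot[a',b')=\delta_{a,a'}+\delta_{b,b'}-\delta_{a,b'}-\delta_{a',b}.
\end{equation}

The \textit{quantum shuffle algebra} $\mathcal F$ is the $\QQ(q)$-vector space with the words as a basis. The product $\bi\circ\bj$ is the sum of all shuffles of $\bi$ and $\bj$, where a shuffle receives a factor $q^{-c\cdot c'}$ each time a letter $c'$ of $\bj$ is placed before a letter $c$ of $\bi$. The bar involution of $\mathcal F$ fixes words and inverts $q$. Directly from the definition,
\begin{equation}\label{eq:bar}
\overline{\bi\circ\bj}=q^{\bi\cdot\bj}\,\bj\circ\bi.
\end{equation}

A total order $\prec$ on nonempty segments is \textit{convex} if $[a,b)$ lies between $[a,c)$ and $[c,b)$ whenever $a<c<b$. A convex order determines \textit{dual root vectors} $E_\sigma\in\mathcal F$. For a multiset $\mm=\{\sigma_1\succeq\cdots\succeq\sigma_r\}$ of nonempty segments, the \textit{dual PBW monomial} is
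\[ E_\mm=q^{\#\{i<j\,\mid\,\sigma_i=\sigma_j\}}\,E_{\sigma_1}\circ\cdots\circ E_{\sigma_r}. \]
These are the elements $r_\alpha^*$ and $r_\lambda^*$ of \cite[Section 2.4]{BKM14}, embedded in $\mathcal F$ as in \cite[Section 2.1]{BKM14}. We set $E_\sigma=1$ for empty $\sigma$. The next theorem contains everything we use about them. Part (1) is the type A case of the minimal pair recursion in \cite[Section 4]{BKM14}. Parts (2) and (3) are the dual form of Lusztig's construction of the canonical basis \cite[Sections 2 and 3]{Lus90}, with $q=v^{-1}$.

\begin{thm}[{\cite{Lus90,BKM14}}]\label{thm:lusztig}
Let $\prec$ be a convex order.
\begin{enumerate}
\item $E_{[c,c+1)}$ is the one-letter word $c$. Every longer segment $\sigma$ is a disjoint union of two nonempty segments $\tau\prec\tau'$ such that $(1-q^2)E_\sigma=E_\tau\circ E_{\tau'}-qE_{\tau'}\circ E_\tau$.
\item The $E_\mm$ are linearly independent. Their $\ZZ[q]$-span $\mathcal L$ does not depend on $\prec$, and their $\ZZ[q,q^{-1}]$-span $\mathcal A$ is a subring of $\mathcal F$.
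\item $\mathcal L$ has a $\ZZ[q]$-basis $\mathbf B^*$ of bar-invariant elements, the dual canonical basis, which does not depend on $\prec$. For each $\prec$, it can be indexed as $\mathbf B^*=\{B_\mm\}$ with $B_\mm\in E_\mm+q\mathcal L$.
\end{enumerate}
\end{thm}

Now we attach a convex order to $R$. For $|c|\le\rho$, consider the points
\[ z_c=\Big(c,\,-\epsilon_c\sqrt{(\rho+1)^2-c^2}\Big) \]
on a circle. For $a<c<b$, the point $z_c$ lies strictly below the chord $z_az_b$ if $\epsilon_c=1$, and strictly above it if $\epsilon_c=-1$. Perturb the second coordinates so that this remains true and all chords have different slopes. Order the nonempty segments $[a,b)$ by increasing slope of $z_az_b$. This order is convex, and
\begin{equation}\label{eq:split}
[a,c)\prec[c,b)\iff\epsilon_c=1.
\end{equation}
From now on, $\prec$, $E_\mm$ and $B_\mm$ refer to this order. We add a superscript $R$ when several ribbons are involved.

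\begin{lemma}\label{lem:slope}
Let $\sigma=[a,b)$ and $\tau=[a',b')$ be nonempty segments that meet. If $a\le_1a'$ and $\sigma\prec\tau$, then $\max(a,a')<\min(b,b')$ and $b'<_2b$.
\end{lemma}

\begin{proof}
By \eqref{eq:orders}, $a>a'$ implies $\epsilon_a=1$, and $a<a'$ implies $\epsilon_{a'}=-1$. If $a=b'$ or $a'=b$, then \eqref{eq:split} gives $\tau\prec\sigma$, a contradiction. This proves the first inequality.

The same two implications show that the chord of $\sigma$ is weakly below the chord of $\tau$ at the abscissa $\max(a,a')$. Its slope is smaller, so it is strictly below at $\min(b,b')$. Hence either $b<b'$ and $\epsilon_b=1$, or $b'<b$ and $\epsilon_{b'}=-1$. In both cases $b'<_2b$.
\end{proof}

\begin{lemma}\label{lem:root}
$E_{[a,b)}$ is the sum of all arrangements of the letters $a,\ldots,b-1$ in which, for $a<c<b$, the letter $c-1$ precedes $c$ exactly when $\epsilon_c=1$.
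\end{lemma}

\begin{proof}
We use induction on $b-a$. Take $\tau\prec\tau'$ as in Theorem \ref{thm:lusztig}(1), and let $c$ be their common endpoint. The letters $c-1$ and $c$ are the only letters of different factors with nonzero pairing. Hence $E_\tau\circ E_{\tau'}=S+qS'$ and $E_{\tau'}\circ E_\tau=qS+S'$, where $S$ is the sum of the shuffles in which the earlier of these two letters belongs to $\tau$, and $S'$ is the sum of the others. So $E_{[a,b)}=S$, and \eqref{eq:split} completes the induction.
\end{proof}

\begin{lemma}\label{lem:phi}
There is a ring homomorphism $\phi$ from $\mathcal A$ to symmetric functions such that $\phi(q)=1$ and $\phi(E^R_{[a,b)})=s_{[a,b)_R}$ for all $R$ and all segments $[a,b)$.
\end{lemma}

\begin{proof}
Since $\mathcal A$ has a bar-invariant basis, the bar involution is trivial on $\mathcal A/(q-1)\mathcal A$. This quotient is therefore commutative, by \eqref{eq:bar}. By Theorem \ref{thm:lusztig}(2), it is the polynomial ring over $\ZZ$ in the $E^{R_0}_{[a,b)}$ with $a<b$. Define $\phi(E^{R_0}_{[a,b)})=h_{b-a}$.

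Let $a<c<b$, let $R$ have $\epsilon_c=1$, and let $R'$ be as in \eqref{eq:product}. Lemma \ref{lem:root} gives
\[ E^R_{[a,c)}\circ E^R_{[c,b)}=E^R_{[a,b)}+qE^{R'}_{[a,b)}. \]
Comparing with \eqref{eq:product}, the claim follows by induction on the number of negative signs strictly between $a$ and $b$.
\end{proof}

\subsection{Colored words}\label{sec:words}

Fix an aligned pair $(\ba,\bb)$ with signs $\eta_c$. Define total orders on $[n]$ by
\begin{align*}
k\lhd_1l&\iff a_k<_1a_l,\ \text{ or }\ a_k=a_l=c\text{ and }\eta_ck<\eta_cl,\\
i\lhd_2j&\iff b_i<_2b_j,\ \text{ or }\ b_i=b_j=c\text{ and }\eta_ci<\eta_cj.
\end{align*}
For a sorted pair we always take $\eta_c=1$, so that both are the usual order.

For admissible $w$, put $\sigma_k=[a_k,b_{w^{-1}(k)})$, and let $\mm(w)$ be the multiset of the nonempty $\sigma_k$. For $k\lhd_1l$, let $e_{kl}=1$ if $w^{-1}(k)\lhd_2w^{-1}(l)$ and the segments $\sigma_k,\sigma_l$ have the same left endpoint or the same right endpoint. Otherwise let $e_{kl}=0$. Put $e(w)=\sum_{k\lhd_1l}e_{kl}$. Note that $e(w)=0$ if neither $\ba$ nor $\bb$ has a repeated entry. The following is the key step of the paper.

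\begin{prop}\label{prop:key}
For every aligned pair, the element
\[ \Omega=\sum_{w\text{ admissible}}q^{e(w)}E_{\mm(w)}\otimes H_w\ \in\ \mathcal F\otimes\mathcal H \]
is bar-invariant.
\end{prop}

\begin{example}\label{ex:omega}
In Example \ref{ex:square}, we have $S_2=\{\id,s\}$ and
\begin{align*}
E_{\mm(s)}&=21\circ23=2123+2321+(q+q^{-1})(2213+2231),\\
E_{\mm(\id)}&=(213+231)\circ2=2132+2312+qE_{\mm(s)}.
\end{align*}
Since $C_s=H_s+q$, we get $\Omega=(2132+2312)\otimes C_{\id}+E_{\mm(s)}\otimes C_s$.
\end{example}

We will write the coefficient of each word in $\Omega$ as a product of bar-invariant elements of $\mathcal H$, one for each $c$. We regard a permutation $w$ as placing the \textit{color} $w(p)$ in \textit{position} $p$. For four distinct real numbers, put
\[ \gamma(x,y;x',y')=\one(x'<y)+\one(y'<x)-\one(x'<x)-\one(y'<y). \]
Then
\begin{equation}\label{eq:gamma}
\gamma(x,y;x',y')=\gamma(y,x;y',x')=-\gamma(x',y';x,y)=-\gamma(-x,-y;-x',-y').
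\end{equation}

Let $J\subseteq[n]$ be an interval, let $S_J\subseteq S_n$ be its symmetric group, and let $\zeta=\pm1$. Let $(x_p)_{p\in J}$ and $(y_p)_{p\in J}$ be increasing sequences, consisting of $2|J|$ distinct real numbers in total. Given $u\in S_n$ and $w\in uS_J$, each color $k\in u(J)$ has an \textit{entry time} $x^k=x_{u^{-1}(k)}$ and an \textit{exit time} $y^k=y_{w^{-1}(k)}$. We call $(u,w)$ \textit{allowed} if $\zeta(y^k-x^k)>0$ for all $k\in u(J)$, and we put
\[ \st(u,w)=\sum_{k<l\text{ in }u(J)}\gamma(x^k,y^k;x^l,y^l). \]

\begin{lemma}\label{lem:step}
There is a bar-invariant $Z\in\mathcal H$ such that, for all $u\in S_n$,
\[ H_uZ=\sum_{w\,:\,(u,w)\text{ allowed}}q^{\st(u,w)}H_w. \]
\end{lemma}

\begin{proof}
For an interval $I$, let $w_I$ be the longest element of $S_I$, and let
\[ C_I=C_{w_I}=\sum_{w\in S_I}q^{\ell(w_I)-\ell(w)}H_w. \]
Recall that $H_wC_I=q^{-\ell(w)}C_I$ for $w\in S_I$. So for $I\subseteq I'$ we have $C_IC_{I'}=\pi_IC_{I'}$, where the scalar $\pi_I=\sum_{w\in S_I}q^{\ell(w_I)-2\ell(w)}$ is nonzero and bar-invariant. For a coset $U=wS_I$ with $w$ of minimal length, put $M_U=H_wC_I$ and $U(I)=w(I)$. The coefficient of $H_{w'}$ in $M_U$, for $w'\in U$, is $q$ to the number of noninversions of $w'$ within the positions $I$. This gives two rules.

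\textit{Entry.} Suppose $I'=I\sqcup\{p\}$ is an interval with largest element $p$, and $U$ has the color $k$ in position $p$. Then
\begin{equation}\label{eq:entry}
M_U\cdot\pi_I^{-1}C_{I'}=H_wC_{I'}=q^{-\#\{l\in U(I)\,\mid\,l>k\}}M_{US_{I'}}.
\end{equation}

\textit{Exit.} Suppose $p=\min I$. For $k\in U(I)$, let $U_k\subseteq U$ be the coset of $S_{I\setminus\{p\}}$ with the color $k$ in position $p$. Then
\begin{equation}\label{eq:exit}
M_U=\sum_{k\in U(I)}q^{\#\{l\in U(I)\,\mid\,l>k\}}M_{U_k}.
\end{equation}

First let $\zeta=1$. If $y_p<x_p$ for some $p$, then there are more exits than entries up to time $y_p$. No pair is allowed, and we take $Z=0$. Otherwise, consider the interval $I(t)=\{p\mid x_p<t<y_p\}$. As $t$ increases, it gains a new largest element $p$ at time $x_p$ and loses its smallest element $p$ at time $y_p$. Start with $H_u=M_{\{u\}}$ and $I=\emptyset$. At each time $x_p$, multiply on the right as in \eqref{eq:entry}. At each time $y_p$, expand by \eqref{eq:exit}. The result is $H_uZ$, where $Z$ is a product of factors $\pi_I^{-1}C_{I'}$. Thus $Z$ is bar-invariant and independent of $u$.

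A term of the expansion chooses, at each time $y_p$, a color that has entered and not yet exited. So the terms correspond to the allowed pairs $(u,w)$. Two colors $k<l$ contribute
\[ \one(x^l<y^k<y^l)-\one(x^l<x^k<y^l)=\gamma(x^k,y^k;x^l,y^l) \]
to the exponent, as required.

Now let $\zeta=-1$. Exchange $x$ and $y$, and let $Z'$ be the element given by the first case. By \eqref{eq:gamma}, the operator we want is the transpose of right multiplication by $Z'$ in the basis $\{H_w\}$. Right multiplication by $H_s$ has a symmetric matrix. Hence we may take $Z$ to be the image of $Z'$ under the anti-automorphism $H_w\mapsto H_{w^{-1}}$, which commutes with the bar involution.
\end{proof}

Next we prove a version of Proposition \ref{prop:key} with the factors ordered by left endpoints. Let $w$ be admissible and $k\lhd_1l$. Put $d_{kl}=e_{kl}+1$ if $\sigma_k,\sigma_l$ are nonempty, have the same left endpoint, and satisfy $\sigma_k\preceq\sigma_l$. Otherwise put $d_{kl}=e_{kl}$. Let $d(w)=\sum_{k\lhd_1l}d_{kl}$ and
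\[ F_w=q^{d(w)}E_{\sigma_{k_1}}\circ\cdots\circ E_{\sigma_{k_n}},\qquad\text{where }k_1\lhd_1\cdots\lhd_1k_n. \]

\begin{lemma}\label{lem:unsorted}
The element $\sum_{w\text{ admissible}}F_w\otimes H_w$ is bar-invariant.
\end{lemma}

\begin{proof}
Fix a word $\bi=i_1\cdots i_N$. We show that its coefficient, which is an element of $\mathcal H$, is bar-invariant. For every admissible $w$, the number of $\sigma_k$ containing $c$ is $\#\{k\mid a_k\le c\}-\#\{i\mid b_i\le c\}=|K_c|$. So we may assume that each letter $c$ occurs $|K_c|$ times in $\bi$. We call $t$ the \textit{time} of the letter $i_t$.

\medskip\noindent\textit{Step 1: a bar-invariant product.}
Label the times of the letter $c$ as $t_{c,p}$, for $p\in K_c$, so that $\eta_ct_{c,p}$ increases with $p$. By (A3), $\eta_{c+1}t_{c,p}$ also increases with $p$. Choose $G>N+n$. At step $c$, define for $p\in J_c$
\[
x_p=\begin{cases}t_{c-1,p}&\text{if }a_p<c,\\ -\epsilon_cG+\eta_cp&\text{if }a_p=c,\end{cases}
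\qquad\quad
y_p=\begin{cases}t_{c,p}&\text{if }c<b_p,\\ \epsilon_cG+\eta_cp&\text{if }c=b_p.\end{cases}
\]
We call the times involving $G$ \textit{virtual}. By (A2), both $\eta_cx_p$ and $\eta_cy_p$ increase with $p$. By (A1), we may apply Lemma \ref{lem:step} to these two sequences, with $J=J_c$ and $\zeta=\eta_c\epsilon_c$. Call the resulting element $Z_c$. From here on, $x^k$ and $y^k$ denote the times before multiplication by $\eta_c$. A pair is then allowed at step $c$ when $\epsilon_c(y^k-x^k)>0$ for all colors involved. By \eqref{eq:gamma}, its exponent is
\begin{equation}\label{eq:exponent}
\eta_c\sum_{k<l}\gamma(x^k,y^k;x^l,y^l).
\end{equation}

The product $Z_\bi=\prod_cZ_c$, taken in increasing order of $c$, is bar-invariant. It expands as a sum over \textit{histories}, that is, sequences $(u_c)$ with $u_c=\id$ for $c\ll0$ and with $(u_{c-1},u_c)$ allowed at step $c$. A history with final permutation $w$ contributes $H_w$ times $q$ to the sum of the exponents \eqref{eq:exponent}. We will show that $Z_\bi$ is the coefficient of $\bi$.

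\medskip\noindent\textit{Step 2: histories are colorings.}
In a history ending at $w$, position $p$ is involved only in the steps $a_p\le c\le b_p$. So the color $k$ waits in position $k$ until step $a_k$. It then takes part in every step until, at some step $c$, it lands in a position $p$ with $b_p=c$, where it stays. Thus $w$ is admissible, and $k$ takes part in exactly the steps $a_k\le c\le b_{w^{-1}(k)}$.

Give the letter at time $t_{c,p}$ the color $u_c(p)$. The color $k$ is then used on one copy of each letter of $\sigma_k$. At step $c$, the numbers $x^k$ and $y^k$ are the times of its letters $c-1$ and $c$, except that $x^k$ is virtual at its first step and $y^k$ is virtual at its last step. The inequality $\epsilon_c(y^k-x^k)>0$ is automatic if either time is virtual. By Lemma \ref{lem:root}, the remaining inequalities say that the subword of color $k$ occurs in $E_{\sigma_k}$.

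Conversely, take an admissible $w$ and a coloring of $\bi$ whose subword of color $k$ occurs in $E_{\sigma_k}$ for each $k$. Let $u_c(p)$ be $p$ if $c<a_p$, the color at time $t_{c,p}$ if $a_p\le c<b_p$, and $w(p)$ if $b_p\le c$. Each color occurs exactly once in $u_c$, and $u_c$ agrees with $u_{c-1}$ outside $J_c$. This is the unique history giving $w$ and the coloring. Hence histories ending at $w$ correspond to the shuffles that contribute $\bi$ to $F_w$. It remains to compare the exponents.

\medskip\noindent\textit{Step 3: the order of two colors.}
Fix a history ending at $w$ and colors $k\lhd_1l$. Write $\sigma_k=[a,b)$ and $\sigma_l=[a',b')$. If these do not meet, the pair contributes nothing to either exponent. Otherwise, both colors take part in the steps $c_1\le c\le c_2$, where $c_1=\max(a,a')$ and $c_2=\min(b,b')$. At each of these steps, write $x,y$ for the times of $k$ and $x',y'$ for those of $l$. Put $\kappa=\one\big(w^{-1}(l)\lhd_2w^{-1}(k)\big)$. By \eqref{eq:orders} and the definition of virtual times,
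\begin{equation}\label{eq:ends}
x<x'\ \text{ at step }c_1,\qquad\quad\one(y'<y)=\kappa\ \text{ at step }c_2.
\end{equation}

For $c_1\le c<c_2$, the letter $c$ occurs in both colors, so $|K_c|\ge2$. By (A3), $\eta_c$ has a constant value $\eta$ for $c_1\le c\le c_2$. One of the two colors, call it $j$, has $a_j=c_1$. The intervals $J_c$ with $c<c_1$ do not contain $j$, so $u_{c_1-1}$ fixes $j$ and preserves $\{1,\ldots,j-1\}$. Therefore the positions of $k$ and $l$ before step $c_1$ are in the same order as the integers $k$ and $l$. Since $\eta x_p$ increases with $p$, \eqref{eq:ends} gives $\eta(l-k)>0$. By \eqref{eq:gamma} and \eqref{eq:exponent}, the pair contributes
\begin{equation}\label{eq:pair}
\sum_{c=c_1}^{c_2}\big(\one(x'<y)+\one(y'<x)-\one(x'<x)-\one(y'<y)\big)
\end{equation}
to the exponent of the history, for either value of $\eta$.

\medskip\noindent\textit{Step 4: the contribution of two colors.}
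Consider first the terms of \eqref{eq:pair} with no virtual time. They give $-2$ whenever a letter of color $l$ precedes an equal letter of color $k$, and $+1$ whenever it precedes a letter of color $k$ differing from it by one. This is the contribution of the pair to the exponent of the shuffle. We claim that the other terms add up to $d_{kl}$.

Suppose one of the segments is empty. Then $c_1=c_2$, and the two times of the empty segment are virtual, one near $G$ and one near $-G$. Exactly one of $x'<y$ and $y'<x$ holds, namely the first if $\epsilon_{c_1}=1$ and the second otherwise. By \eqref{eq:ends}, the sum is $1-\kappa$. If $a=a'$ or $b=b'$, this is $e_{kl}$. If not, both times of the other color lie between the two virtual times, so $x<x'$ forces $\kappa=1$. The sum is again $e_{kl}$, and here $e_{kl}=d_{kl}$.

Suppose both segments are nonempty. By \eqref{eq:ends}, the negative terms with a virtual time add up to $-\kappa$. The term $\one(y'<x)$ has a virtual time when $c\in\{a,b'\}$, and then it equals $\one(\epsilon_c=-1)$. The term $\one(x'<y)$ has a virtual time when $c\in\{a',b\}$, and then it equals $\one(\epsilon_c=1)$.
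\begin{itemize}
\item The terms at $a$ and $a'$ add up to $1$ if $a=a'$. If $a\ne a'$, only the larger one lies in $[c_1,c_2]$, and its term is $0$ because $a<_1a'$.
\item The terms at $b$ and $b'$ add up to $1$ if $b=b'$. If $b\ne b'$, only the smaller one lies in $[c_1,c_2]$, and its term is $\one(b'<_2b)=\kappa$.
\end{itemize}
A term is listed twice only if $a=b'$ or $a'=b$. In that case $a\ne a'$ and the term is $0$. So the total is $\delta_{a,a'}+\delta_{b,b'}(1-\kappa)$. This equals $e_{kl}$ if $a\ne a'$, and $e_{kl}+1$ if $\sigma_k=\sigma_l$. If $a=a'$ and $b\ne b'$, it equals $e_{kl}+\kappa$, and Lemma \ref{lem:slope}, applied to the segments in both orders, gives $\kappa=\one(\sigma_k\prec\sigma_l)$. In every case the total is $d_{kl}$.

Thus the coefficient of $H_w$ in $Z_\bi$ is the coefficient of $\bi$ in $F_w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
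Let $\sigma=[a,b)$ and $\tau=[a',b')$ be nonempty, with $a\le_1a'$ and $\sigma\prec\tau$. We claim that
\begin{equation}\label{eq:commute}
q^{\delta_{a,a'}}E_\sigma\circ E_\tau=E_\tau\circ E_\sigma.
\end{equation}
If the segments do not meet, all their letters pair to $0$, and the claim is clear. If they meet, Lemma \ref{lem:slope} shows that $((a,a'),(b',b))$ is a sorted pair and, with \eqref{eq:form}, that $\sigma\cdot\tau=\delta_{a,a'}$. Apply Lemma \ref{lem:unsorted} to this pair, with $S_2=\{\id,s\}$. Since $\overline{H_s}=H_s+q-q^{-1}$, the coefficient $F_s=q^{\delta_{a,a'}}E_\sigma\circ E_\tau$ of $H_s$ is bar-invariant. By \eqref{eq:bar} and Lemma \ref{lem:root}, $\overline{F_s}=E_\tau\circ E_\sigma$. This proves \eqref{eq:commute}.

Now delete the trivial factors of $F_w$, and put the others in weakly decreasing order for $\prec$ by exchanging neighbors. Each pair $k\lhd_1l$ with $\sigma_k\prec\sigma_l$ is exchanged once. By \eqref{eq:commute}, the exchange absorbs $q^{d_{kl}-e_{kl}}$. What remains of $d(w)-e(w)$ is the number of pairs of equal nonempty segments. Hence $F_w=q^{e(w)}E_{\mm(w)}$, and Lemma \ref{lem:unsorted} gives the result.
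\end{proof}

\subsection{Schur positivity}

We can now identify the immanants.

\begin{thm}\label{thm:identify}
Let $(\ba,\bb)$ be an aligned pair and $v\in S_n$. Then
\[ \Imm_v\big(A_R(\ba,\bb)\big)=\begin{cases}\phi\big(B^R_{\mm(v)}\big)&\text{if $v$ is admissible and $e(v)=0$,}\\ 0&\text{otherwise.}\end{cases} \]
\end{thm}

\begin{proof}
Write $\Omega=\sum_vD_v\otimes C_v$, so that
\[ D_v=\sum_{w\text{ admissible}}g_{v,w}(q)\,q^{e(w)}E_{\mm(w)}\in\mathcal L. \]
By \eqref{eq:inversion} and Lemma \ref{lem:phi}, the immanant is $\phi(D_v)$. By Proposition \ref{prop:key}, $D_v$ is bar-invariant. Modulo $q\mathcal L$, it is congruent to $B_{\mm(v)}$ in the first case and to $0$ in the second. A bar-invariant element of $q\mathcal L$ is zero, since its coordinates in $\mathbf B^*$ are bar-invariant elements of $q\ZZ[q]$. So both congruences are equalities.
\end{proof}

\begin{prop}\label{prop:JT}
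For every $B\in\mathbf B^*$, the function $\phi(B)$ is a nonzero Kazhdan--Lusztig immanant of a generalized Jacobi--Trudi matrix. In particular, it is Schur positive.
\end{prop}

\begin{proof}
By Theorem \ref{thm:lusztig}(3), $B=B^{R_0}_{\mathfrak n}$ for some $\mathfrak n$. If $\mathfrak n$ is empty, use the matrix $(h_0)$. Otherwise, let $\ba$ and $\bb$ list the left and right endpoints of the segments of $\mathfrak n$ in weakly decreasing order. Then $a_i\le b_i$ for all $i$, so $(\ba,\bb)$ is sorted for $R_0$. Let $X=A_{R_0}(\ba,\bb)$, and let $u$ be a longest admissible permutation with $\mm(u)=\mathfrak n$. Exchanging a pair counted by $e(u)$ would lengthen $u$ and preserve $\mm(u)$, so $e(u)=0$. Theorem \ref{thm:identify} gives $\phi(B)=\Imm_u(X)$, which is Schur positive by Theorem \ref{thm:haiman}.

To see that it is nonzero, put $f(w)=\sum_i(b_i-a_{w(i)})^2$. If $i<j$ and $w(i)<w(j)$, then exchanging these two values adds $2(b_i-b_j)(a_{w(i)}-a_{w(j)})\ge0$ to $f(w)$. For $w=u$ this number is positive, because $e(u)=0$. Hence $f(w)>f(u)$ for all $w>u$. So the monomial $X_u$ in the algebraically independent elements $h_1,h_2,\ldots$ differs from every other term of $\Imm_u(X)$.
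\end{proof}

For the converse statements, we need the signs of some minors. In an outside decomposition, if distinct indices $i,j$ lie in a common $J_c$, put
\[ \xi(i,j)=\sgn\big((i-j)(\lev(i)-\lev(j))\big)\in\{1,-1\}. \]

\begin{lemma}\label{lem:sign}
Let $A$ be a Hamel--Goulden matrix, and let $i,j,k$ be distinct. Suppose that $[a_j,b_j)$ meets both $[a_i,b_i)$ and $[a_k,b_k)$, and that $a_k\le b_i$. Then the minor of $A$ in rows $\{i,j\}$ and columns $\{j,k\}$ is $\xi(i,j)\xi(j,k)$ times a nonzero Schur positive function.
\end{lemma}

\begin{proof}
All four entries are nonzero. Arranging the two rows and the two columns by increasing level multiplies the minor by $\xi(i,j)\xi(j,k)$. By Lemma \ref{lem:geometry}(3), the result is the matrix of a sorted pair in which neither tuple has a repeated entry. Its determinant is $\Imm_{\id}$, so Theorem \ref{thm:identify} and Proposition \ref{prop:JT} apply.
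\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (3). By Lemma \ref{lem:HG-aligned}, the pair $(\ba,\bb)$ is aligned. By Lemma \ref{lem:geometry}(2), $e(v)=0$ for every admissible $v$. Theorem \ref{thm:identify} and Proposition \ref{prop:JT} now give (1) and the last sentence of the theorem. Clearly (1) implies (2).

Assume (2). By \eqref{eq:inversion} and Theorem \ref{thm:monotone}, $A_u-A_w$ is monomial positive whenever $u\le w$. Suppose that $\theta_i$ and $\theta_k$ are adjacent and $i<j<k$. Let $t$ be the transposition $(i\ k)$, so that $A_t\ne0$. Every permutation $u$ of $\{i,j,k\}$ satisfies $u\le t$, and therefore $A_u\ne0$. Taking $u=(i\ j)$ and $u=(j\ k)$, we see that the three segments meet pairwise. So $i,j,k$ lie in a common $J_c$.

By Lemma \ref{lem:geometry}(1), the three levels are distinct and $|\lev(i)-\lev(k)|=1$. Hence $\lev(j)$ is not between the other two, and $\xi(i,j)\xi(j,k)=-1$. For the cycle $u$ sending $i\mapsto j\mapsto k\mapsto i$, we have
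\[ A_u-A_t=(A_{i,j}A_{j,k}-A_{i,k}A_{j,j})\,A_{k,i}\prod_{l\ne i,j,k}A_{l,l}. \]
By Lemma \ref{lem:sign}, this is the negative of a nonzero monomial positive function. This contradiction proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Adjacent ribbons have consecutive levels. In a ribbon decomposition matrix the levels increase strictly, so adjacent ribbons have consecutive indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
By \cite{Du92,Ska08}, condition (1) says that all Kazhdan--Lusztig immanants of all generalized submatrices of $A$ are Schur positive. In particular, it implies (2). Reversing both the rows and the columns of a matrix replaces $\Imm_v$ by $\Imm_{w_0vw_0}$, so all three conditions are unchanged when the list of ribbons is reversed. Let $\Gamma$ be the graph on $[n]$ whose edges are the adjacent pairs. It is connected.

Assume (3), with $\lev(1)<\cdots<\lev(n)$. Every edge of $\Gamma$ has the form $\{i,i+1\}$, so by connectedness all these edges are present. By Lemma \ref{lem:geometry}(3), the pair $(\ba,\bb)$ is sorted. Lemma \ref{lem:sorted}, Theorem \ref{thm:identify} and Proposition \ref{prop:JT} give (1).

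Assume (2). Let $\{i,j\}$ and $\{j,k\}$ be distinct edges of $\Gamma$. After exchanging $i$ and $k$ if necessary, $a_k\le b_i$. Lemma \ref{lem:sign} then gives $\xi(i,j)=\xi(j,k)$. So $\xi$ is constant on the edges of $\Gamma$, and after a reversal we may assume that it is $1$.

Suppose some $j$ has two neighbors $i,k$ of the same level. Then $i$ and $k$ are both smaller or both larger than $j$. Their segments do not meet, by Lemma \ref{lem:geometry}(1), so we may assume $A_{i,k}=0$. The minor in rows $\{i,j\}$ and columns $\{j,k\}$ is then $-A_{i,j}A_{j,k}\ne0$, contrary to (2). Thus each vertex has at most one neighbor on the level above and at most one on the level below. It follows that $\Gamma$ is a path along which the levels increase. Since $\xi=1$, the indices increase along it as well, which is (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:more}]
(1) Adjacent ribbons have consecutive indices, so the connected components of the shape split $[n]$ into intervals, which we call blocks. For each block, the union of the sets $[a_i,b_i]$ is an interval. These unions are disjoint, by Lemma \ref{lem:geometry}(1), so they order the blocks from left to right. If $w$ is admissible, the block of $w(i)$ is weakly left of the block of $i$ for every $i$. Hence $w$ preserves every block.

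It follows that $A_w=A'_w$ for all $w$, where $A'$ is the block diagonal part of $A$. A product of complementary minors uses each row and each column once, so it is a linear combination of the products $X_w$. It therefore has the same value on $A$ and on $A'$. Each minor of $A'$ is zero or a product of minors of the diagonal blocks, and these are Schur positive by Theorem \ref{thm:connected}.

(2) By \eqref{eq:inversion},
\[ \sum_w\chi(w)A_w=\sum_v\Big(\sum_wP_{w,v}(1)\chi(w)\Big)\Imm_v(A). \]
Now apply Theorems \ref{thm:char} and \ref{thm:main}.
\end{proof}

\begin{example}
The element $21\circ23$ of Example \ref{ex:omega} belongs to $\mathbf B^*$. It is indexed by $\{[1,3),[2,4)\}$ for the hook, and by $\{[2,4),[2,3),[1,2)\}$ for the row. Accordingly,
\[ \Imm_{21}\begin{pmatrix}s_{21}&s_2\\ s_{11}&s_1\end{pmatrix}=h_2(h_1^2-h_2)=\Imm_{213}\begin{pmatrix}h_2&h_2&h_3\\ h_1&h_1&h_2\\ 1&1&h_1\end{pmatrix}. \]
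So the Jacobi--Trudi matrix in Theorem \ref{thm:main} need not have the same size as $A$.
\end{example}

\begin{remark}
Our theorems are consistent with both counterexamples in \cite{NP26}. The matrix of \cite[Remark 1.3]{NP26} has $\ba=(0,-1,1,-3)$ and $\bb=(2,5,3,0)$, up to a shift. Here $J_{-1}=\{2,4\}$, so $\theta_2$ and $\theta_4$ are adjacent. The ribbon decomposition matrix of \cite[Remark 2.7]{NP26}, which has a minor that is not Schur positive, comes from a disconnected shape.
\end{remark}

\begin{remark}
Since the proof passes through Theorem \ref{thm:haiman}, it gives no combinatorial rule for the Schur coefficients. For Temperley--Lieb immanants of ribbon decomposition matrices, such a rule is given by the shuffle tableaux of \cite{NP26}. Theorem \ref{thm:identify} and Proposition \ref{prop:JT} reduce the search for a general rule to the Jacobi--Trudi case.
\end{remark}

\end{document}
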